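# A complete search for solvable long-range potentials in the Klein-Gordon and Dirac equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

The refined Nikiforov-Uvarov scheme of Gönül and Köksal generates solvable potentials but cannot tell which ones it misses. We settle this question for rational relativistic potentials that vanish at infinity, under a non-degeneracy condition on the multiple poles of the vector part. The Klein-Gordon equation is solvable by quadratures at infinitely many energies if and only if it arises from the mixed Coulomb problem, or from the free equation, by finitely many Darboux and Laplace transformations. The result is illustrated by a uniqueness theorem for the inversely linear potential and by a solvable Coulomb plus Lorentzian interaction, and is extended to the Dirac equation.

## 1. Introduction

Much of the work on exactly solvable wave equations rests on the Nikiforov-Uvarov (N-U) method [1] and on the point transformations of Lévai [2]. Gönül and Köksal [3] combined the two. Starting from a special function $F$, they write the wave function as $f(r)F[s(r)]$ and read off the potential and its spectrum. For the Klein-Gordon (K-G) equation they recover one case of the mixed inversely linear potential of [4], and they propose the Dirac equation as the next step. Such a scheme gives only a sufficient condition for solvability.

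The present work is motivated by the converse question, which has been studied mainly for the Schrödinger equation. Natanzon [5] found the potentials reducible to hypergeometric form by an energy-independent change of variable. Darboux transformations were shown to produce all monodromy-free rational potentials of quadratic growth [6], and all second-order operators with polynomial eigenfunctions in all but finitely many degrees [7]. Potentials with infinitely many closed-form levels were examined by Galois theory in [8]. The closest result is that of Combot [9], who classified the rational Schrödinger potentials solvable by rigid special functions at *every* energy.

On the relativistic side, the Dirac equation has been analysed for polynomial potentials [10] and for particular rational ones [11], and Darboux constructions are available for both equations [12-14]. To our knowledge, no completeness theorem is known for rational potentials. The theorem proved here allows independent scalar and vector potentials with any number of poles and prescribes no special function. It assumes solvability only on an infinite set of energies, however sparse.

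The paper is arranged as follows. Section 2 recalls what the N-U scheme gives, enlarges it by two known transformations, and proves that the enlarged scheme is complete. Section 3 applies the result to the K-G and Dirac equations. The last section summarizes the work and its limits.

## 2. Formalism

We begin with the usual treatment. With $\hbar=c=1$, the K-G equation is

$$-\psi''+(m+V_s)^2\psi=(\varepsilon-V_v)^2\psi . \tag{1}$$

Put $v=V_v$ and $\mu=(m+V_s)^2$, where $\mu$ may also absorb a centrifugal term. Then

$$\psi''=Q\psi,\qquad Q=U+2\varepsilon v-\varepsilon^2,\qquad U=\mu-v^2 . \tag{2}$$

Let $v$ and $\mu$ be rational functions with complex coefficients such that

$$v=-\frac Ar+O(r^{-2}),\qquad \mu=m^2-\frac{2mB}{r}+O(r^{-2})\qquad(r\to\infty),\qquad m\ne0 . \tag{3}$$

We call the pair $(v,\mu)$ *admissible* if, in addition, $\mu/v^2$ does not tend to $1$ at any multiple pole of $v$. This is automatic when $v$ has only simple poles. At infinity the solutions behave like $(e^{-\kappa r}r^{\nu})^{\pm1}$, where

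$$\kappa^2=m^2-\varepsilon^2,\qquad \nu=\frac{A\varepsilon+mB}{\kappa}. \tag{4}$$

An energy is *solvable* if (2) has a non-zero Liouvillian solution, that is, one built from rational functions by algebraic operations, exponentials and integrals. A solution is *elementary* if $\psi'/\psi$ is rational.

The N-U method solves the *Coulomb pair*

$$v=-\frac Ar,\qquad \mu=m^2-\frac{2mB}r+\frac{A^2+\rho(\rho-1)}{r^2}, \tag{5}$$

whose elementary solutions are

$$F=r^\gamma e^{-\kappa r}L_n^{(2\gamma-1)}(2\kappa r),\qquad \nu=n+\gamma,\qquad \gamma\in\{\rho,1-\rho\},\quad n=0,1,\dots \tag{6}$$

The relativistic example of [3] is the case $\rho=1/4$.

We now enlarge the scheme by the transformations of Laplace and Darboux (compare [13-15]). With $p=\varepsilon-v$ and $h=\mu+iv'$, Eq. (2) is equivalent to

$$\Phi'=\Omega\Phi,\qquad \Phi=\begin{pmatrix}\psi\\ \psi'-ip\psi\end{pmatrix},\qquad \Omega=\begin{pmatrix}ip&1\\ h&-ip\end{pmatrix}. \tag{7}$$

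Define

$$\tilde v=v+\frac{ig'}{2g},\qquad \tilde\mu=\mu+i(v+\tilde v)'-w',\qquad \tilde\psi=g^{-1/2}(\psi'-ip\psi-w\psi), \tag{8}$$

with one of the following choices.

- *Laplace step:* $w=0$, $g=h$, and we set $c=1$.
- *Darboux step:* $w=g=\psi_0'/\psi_0-i(\varepsilon_0-v)$, where $\psi_0$ is an elementary solution at energy $\varepsilon_0$, and we set $c=-2i(\varepsilon-\varepsilon_0)$. Here $w'=h-2i(\varepsilon_0-v)w-w^2$.

Since $h(\infty)=m^2\neq0$, the function $g$ has a finite non-zero limit at infinity in both cases. Hence (3) is preserved. With $\tilde p=\varepsilon-\tilde v$, Eq. (7) gives

$$\tilde\psi'=-(i\tilde p+w)\tilde\psi+c\,g^{1/2}\psi,\qquad (g^{1/2}\psi)'=(i\tilde p+w)g^{1/2}\psi+g\tilde\psi . \tag{9}$$

Eliminating $\psi$ shows that $\tilde\psi$ solves (2) for the pair $(\tilde v,\tilde\mu)$. In matrix form $\tilde\Phi=T\Phi$, where

$$T=\begin{pmatrix}1&0\\-2i\tilde p-w&1\end{pmatrix}\begin{pmatrix}-wg^{-1/2}&g^{-1/2}\\ cg^{1/2}&0\end{pmatrix},\qquad \det T=-c . \tag{10}$$

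Replacing $i$ by $-i$ throughout gives two more steps. Since $\tilde\mu-i\tilde v'=h$ after a Laplace step, the two Laplace steps are mutually inverse.

**Theorem.** *For an admissible pair the following are equivalent.*

*(a) There are infinitely many solvable energies.*

*(b) After a translation of $r$, the pair is obtained by finitely many Darboux and Laplace steps from a Coulomb pair (5), with $\rho=0$ if $A=B=0$.*

*If these hold and $(A,B)\ne(0,0)$, then up to finitely many exceptions the solvable energies are exactly the roots of*

$$(A\varepsilon+mB)^2=(m^2-\varepsilon^2)(n+\gamma)^2,\qquad\gamma\in\{\rho,1-\rho\},\quad n=0,1,\dots, \tag{11}$$

*and the corresponding solutions are the images of (6) under (8).*

Each step is invertible except at one energy at most, and it preserves elementary and Liouvillian solutions. Thus (b) implies (a). The last assertion follows from (6) and from Step 2 below, applied to (5). It remains to derive (b) from (a).

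We use the following remark three times.

**(L)** Consider a finite homogeneous linear system whose coefficients are polynomial functions on an irreducible algebraic curve. If it has a non-zero solution at infinitely many points, then it has a non-zero solution that is polynomial on the curve. Indeed, the relevant minors vanish identically, so one may solve over the function field and clear denominators.

*Step 1. Local series.* Let $a$ be a pole of $U$ or $v$, and put $t=r-a$. Set $k=1$ if $U$ has at most a double pole at $a$, and otherwise let $2k$ be the order of the pole of $U$. In the latter case an odd order excludes elementary solutions, so in this step we take $k$ to be an integer. By admissibility the pole of $v$ has order at most $k$. Therefore

$$Q=\sum_{l\ge0}Q_l\,t^{l-2k},\qquad \deg_\varepsilon Q_l\le l/k .$$

A Laurent solution of $u'+u^2=Q$ has the form $u=\sum_{l\ge0}b_lt^{l-k}$, where

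$$\sum_{j=0}^l b_jb_{l-j}+(l-2k+1)\,b_{l-k+1}=Q_l . \tag{12}$$

There are at most two values of $b_0$, and they do not depend on $\varepsilon$. For $l\ge1$ the coefficient of $b_l$ in (12) is $2b_0\neq0$ if $k\ge2$, and $2b_0+l-1$ if $k=1$.

If $k=1$ and $2b_0+l-1=0$ for some $l\geq1$, call $b_0$ resonant. Then (12) imposes a polynomial condition on $\varepsilon$. If this condition holds identically, we call the pole *apparent* and put $\rho_a=b_0$. By Frobenius' theory, every local solution at every energy is then $t^{\rho_a}$ times a holomorphic function. All other poles are called *genuine*.

At a genuine pole a resonant $b_0$ can occur for only finitely many energies. A non-resonant $b_0$ determines a unique series $u_a$, and by induction

$$b_l\ \text{is a polynomial in }\varepsilon\text{ of degree at most } l/k . \tag{13}$$

In particular, the polar part of $u_a$ does not depend on $\varepsilon$.

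*Step 2. Reduction to elementary solutions.* Let $\kappa\neq0$. Then not all solutions are algebraic, because of their behaviour at infinity. By Kovacic's theorem [16], at a solvable energy either there is an elementary solution, or there are two independent solutions whose product $H$ has $H^2$ rational.

In the second case $H'''=4QH'+2Q'H$, and $H$ is holomorphic away from the poles. Comparing leading terms shows that $H$ has order $0$ at infinity. It also shows that the order of $H$ at each pole belongs to a finite set independent of $\varepsilon$. So $H$ lies in one of finitely many spaces $\sqrt{d}\,\mathcal V$, with $d(r)$ a square-free polynomial and $\mathcal V$ a finite-dimensional space of rational functions.

If $d$ is constant, then $H$ is rational and both solutions are elementary. A non-constant $d$ cannot occur at infinitely many energies. For (L) would then give a solution $H$ polynomial in $\varepsilon$, whose top coefficient has zero derivative and so cannot lie in $\sqrt d\,\mathcal V$. Hence all but finitely many solvable energies carry an elementary solution.

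By Step 1, and again with finitely many exceptions, such a solution has the form

$$\psi=f(r)\,e^{-\kappa r}P(r),\qquad \deg P=\nu-\rho , \tag{14}$$

for one sign of $\kappa$ and some polynomial $P$. Here $f'/f$ is the sum of the polar parts of the chosen $u_a$ at the genuine poles and of the terms $\rho_a/(r-a)$ at the apparent poles. The number $\rho$ is the sum of the residues of $f'/f$.

There are finitely many possible $f$, none depending on $\varepsilon$. Fix one that occurs infinitely often, and write $\phi=\psi/f$ for any solution $\psi\ne0$. At every energy,

$$\phi\ \text{holomorphic at a genuine pole }a\quad\Longrightarrow\quad \psi'/\psi=u_a . \tag{15}$$

Indeed, $\psi'/\psi$ has leading coefficient $b_0$, unless $k=1$ and $\phi(a)=0$. That exception would make $b_0$ resonant.

Suppose $A=B=0$. Then $\deg P=-\rho$ is fixed. Applying (L) on the conic $\kappa^2+\varepsilon^2=m^2$ gives $P=P_1-\kappa P_2$, with $P_1,P_2$ polynomial in $r$ and $\varepsilon$. The two signs of $\kappa$ give independent solutions for generic $\varepsilon$, so by (15) there is no genuine pole. Moreover, $F\mapsto f(P_1F+P_2F')$ maps the solutions of the free equation onto those of (2), and we may pass directly to Step 7.

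In Steps 3-6 we assume $(A,B)\neq(0,0)$. By (14), only countably many energies then have elementary solutions.

*Step 3. Continuation to all energies.* Each value of $\deg P$ occurs for at most two energies. So $\nu$ is unbounded on our infinite set, which must accumulate at $m$ or $-m$.

Let the disc $|r|<R$ contain all poles, and describe a solution by its Cauchy data at $r=R$. The function $\phi$ is entire if and only if $(\phi,\phi')$ returns to its initial value along $|r|=R$ and $\oint r^j\phi\,dr=0$ for all $j\ge0$. These conditions are linear in the two Cauchy data, with coefficients entire in $\varepsilon$. All their $2\times2$ minors vanish on a set with an accumulation point, hence identically.

Thus *at every energy there is a solution $\psi\ne0$ with $\phi$ entire*. Near any given energy it can be chosen holomorphic in $\varepsilon$. To do so, solve one non-trivial condition, if there is any, and remove the common zero of the two data.

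*Step 4. Polynomial solutions at the thresholds.* For $\kappa\neq0$ we use the standard theory of an irregular point of rank one [17, ch. 7]. On the universal cover of $|r|\geq R$ there are unique solutions $\chi_j$, $j\in\mathbb Z$, with

$$\chi_j\sim(e^{-\kappa r}r^\nu)^{(-1)^j}\quad\text{in closed subsectors of }\ |\arg(\kappa r)-j\pi|<3\pi/2 .$$

These asymptotic formulas may be differentiated. For some constants $s_j$,

$$\chi_{j+1}-\chi_{j-1}=s_j\chi_j,\qquad \chi_{j+2}(re^{2\pi i})=e^{(-1)^j2\pi i\nu}\chi_j(r). \tag{16}$$

Let $\varepsilon_*=\pm m$, and suppose first that $A\varepsilon_*+mB\ne0$. This holds for at least one sign. Then $1/\nu$ is a local coordinate on the conic at $(\varepsilon_*,0)$. So there are distinct energies $\varepsilon_n\to\varepsilon_*$ with $\nu=n+\rho$, one for each large $n$.

Take $\psi$ from Step 3 at $\varepsilon_n$. One circuit multiplies $\psi$ by $e^{2\pi i\rho}$, so (16) gives $W(\psi,\chi_1)=W(\psi,\chi_{-1})$, where $W$ is the Wronskian. Therefore

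$$s_0\,W(\psi,\chi_0)=0 .$$

We claim that $s_0\neq0$ for large $n$. If $s_0=0$, then $\chi_1e^{-\kappa r}r^\nu$ is single-valued and holomorphic at infinity, with value $1$ there. On any circle $|r|=R'\ge R$ free of its zeros,

$$\frac1{2\pi i}\oint\frac{\chi_1'}{\chi_1}\,dr=-n-\rho-Z, \tag{17}$$

where $Z\ge0$ counts the zeros outside the circle. Suppose this happens for infinitely many $n$. Normalize the Cauchy data of $\chi_1$ to unit length and pass to a subsequence converging to a non-zero solution at $\varepsilon_*$. Choose $R'$ to avoid the zeros of the limit. Then the left side of (17) converges while the right side diverges, which proves the claim.

Hence $\psi$ is proportional to $\chi_0$. The entire function $\phi e^{\kappa r}$ then grows like $r^n$ in all directions, so it is a polynomial of degree $n$. This holds for *every* large $n$.

Suppose next that $A\varepsilon_*+mB=0$. Then $Q_*=Q|_{\varepsilon=\varepsilon_*}$ is $O(r^{-2})$. Expand the local family of Step 3 as $\psi=\sum_j\psi_j(\varepsilon-\varepsilon_*)^j$, with $\psi_j=f\phi_j$ and $\phi_j$ entire. Then

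$$\psi_j''-Q_*\psi_j=2(v-\varepsilon_*)\psi_{j-1}-\psi_{j-2}.$$

Infinity is a regular singular point of the left side. By variation of constants each $\psi_j$ has at most power growth, so each $\phi_j$ is a polynomial. Comparing leading terms, $\deg\phi_j$ exceeds $\max(\deg\phi_{j-1},\deg\phi_{j-2})$ by at most $2$, unless $\rho+\deg\phi_j$ is one of the two indicial roots. Thus $\deg\phi_j\le2j+\text{const}$.

*Step 5. Counting the genuine poles.* This is the central step. It is a count of the zeros of a Wronskian, in the spirit of Plücker's formula.

Take the first $N$ of the energies $\varepsilon_n$ at a threshold with $A\varepsilon_*+mB\ne0$. At the other threshold take the first $N-1$ energies $\varepsilon_n$ if $A\varepsilon_*+mB\ne0$ there too, and otherwise take $\varepsilon_*$ itself with multiplicity $N-1$. Let $D(\varepsilon)$ be the monic polynomial of degree $2N-1$ with these roots.

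Let $C_j(r)$ be the column of the $2N-1$ values of $\varepsilon^j\phi$ at the roots of $D$, with Taylor coefficients used at the multiple root. Put

$$\Delta(r)=\det\,(C_0,\dots,C_{N-1},C_0',\dots,C_{N-2}'). \tag{18}$$

By Step 4, each row is an exponential times a row of polynomials. So $\Delta$ is an exponential times a polynomial of degree at most $\frac12N^2+N^2+O(N)$.

We show that $\Delta\not\equiv0$. Otherwise there is a column relation with coefficients rational in $r$. Written in terms of $\psi$, it reads

$$\alpha\psi+\beta\psi'\equiv0\pmod D,\qquad \deg_\varepsilon\alpha\le N-1,\quad\deg_\varepsilon\beta\le N-2,$$

with $(\alpha,\beta)\ne(0,0)$. Differentiation gives $(\alpha'+\beta Q)\psi+(\alpha+\beta')\psi'\equiv0$. Since $\psi$ and $\psi'$ do not vanish together, $D$ divides

$$\Theta=\alpha(\alpha+\beta')-\beta(\alpha'+\beta Q).$$

But $\deg_\varepsilon\Theta\le2N-2$, so $\Theta=0$. Then $\beta\ne0$, and $u=-\alpha/\beta$ solves $u'+u^2=Q$. This gives an elementary solution at all but finitely many energies, contradicting countability.

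Now let $a$ be a genuine pole. By (13) and (15), $\phi'=\sum_l\eta_l(t)\,\varepsilon^l\phi$, where the $\eta_l$ are formal power series with $\eta_l=O(t^{k(l-1)})$. Hence $C_j'=\sum_l\eta_lC_{j+l}$. Expand (18) accordingly. In a non-zero term the $N-1$ indices $j+l_j$ are distinct and at least $N$, so $\sum_jl_j\ge N(N-1)$. Thus $\Delta$ vanishes at $a$ to order at least $k(N-1)^2$. Summing over the genuine poles,

$$(N-1)^2\sum_{a\ \text{genuine}}k_a\le\tfrac32N^2+O(N). \tag{19}$$

Letting $N\to\infty$, we conclude that *there is at most one genuine pole, and it has $k=1$*. If it exists, translate it to the origin.

*Step 6. Comparison with the Coulomb pair.* This step is the classical rigidity of the confluent hypergeometric equation, which also underlies [9]. Use hats for the pair (5) with the same $m,A,B,\rho$. Let $\kappa\neq0$ and $\nu\pm\rho\notin\mathbb Z$.

For both equations the monodromy along a large circle has trace $2\cos2\pi\rho$. Computing this trace from (16) in the basis $\chi_1,\chi_2$ gives

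$$2\cos2\pi\rho=2\cos2\pi\nu+e^{-2\pi i\nu}s_0s_1 .$$

Hence $s_0s_1=\hat s_0\hat s_1\ne0$. Define a linear map $\mathcal T$ by $\hat\chi_0\mapsto\chi_0$ and $\hat\chi_1\mapsto(\hat s_0/s_0)\chi_1$. By (16) it sends $\hat\chi_2$ to $\chi_2$ and $\hat\chi_{-1}$ to $(\hat s_0/s_0)\chi_{-1}$, and it commutes with the monodromy.

Write $\mathcal TF=\alpha F+\beta F'$. For any basis $F_1,F_2$ of Coulomb solutions,

$$\alpha=\frac{F_2'\,\mathcal TF_1-F_1'\,\mathcal TF_2}{W(F_1,F_2)},\qquad \beta=\frac{F_1\,\mathcal TF_2-F_2\,\mathcal TF_1}{W(F_1,F_2)} .$$

These functions are single-valued for $|r|\geq R$. The bases $(\hat\chi_{-1},\hat\chi_0)$ and $(\hat\chi_0,\hat\chi_1)$ show that they are bounded there.

Put $f_0=\prod_{a\ne0}(1-a/r)^{\rho_a}$. All poles $a\neq0$ are apparent, so $\alpha/f_0$ and $\beta/f_0$ continue holomorphically along every path in $\mathbb C\setminus\{0\}$. Being single-valued near infinity, they are single-valued everywhere. At the origin both equations are at worst regular singular, with exponents independent of $\varepsilon$. Therefore $\alpha/f_0$ and $\beta/f_0$ are polynomials in $1/r$, of degree bounded independently of $\varepsilon$.

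The requirement that $\alpha F+\beta F'$ solve (2) for every $F$ is

$$\alpha''+2\beta'\hat Q+\beta\hat Q'=(Q-\hat Q)\alpha,\qquad \beta''+2\alpha'=(Q-\hat Q)\beta .$$

This is a finite linear system for the coefficients of the two polynomials. By (L) it has a non-zero solution polynomial in $\varepsilon$. The resulting map is invertible for generic $\varepsilon$, because a solution in its kernel would be elementary.

*Step 7. Factorization.* The argument is a stationary, rational version of those in [6,7,15]. Steps 2 and 6 provide a matrix $G$ that maps the solutions of (7) for one pair $(v,\mu)$ to those for another pair $(\check v,\check\mu)$. Its entries are polynomials in $\varepsilon$, whose coefficients are rational multiples of one function with rational logarithmic derivative. We have

$$G'=\check\Omega G-G\Omega, \tag{20}$$

so $\det G$ is a non-zero polynomial in $\varepsilon$ alone. We show that any two pairs satisfying (3) and related in this way are joined by a chain of steps.

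Let $\varepsilon_0$ be a root of $\det G$. If $G(\varepsilon_0)=0$, divide $G$ by $\varepsilon-\varepsilon_0$. Otherwise the kernel of $G(\varepsilon_0)$ is spanned by a solution of (7) whose components have a rational ratio $w$. This solution is elementary and defines a Darboux step $T$, with the same kernel at $\varepsilon_0$. By (10), $GT^{-1}$ is again polynomial, and its determinant has lower degree. Repeating, we reach the case where $\det G$ is constant.

Let $n$ now be the degree of $G$ in $\varepsilon$. The off-diagonal parts of (20) are

$$G_{12}'=i(p+\check p)G_{12}+G_{22}-G_{11},\qquad G_{21}'=-i(p+\check p)G_{21}+\check hG_{11}-hG_{22}. \tag{21}$$

So $G_{12}$ and $G_{21}$ have degree less than $n$. If $n=0$, then $G$ is a constant scalar and the two pairs coincide.

If $n\ge1$, one diagonal entry has degree $n$. Passing to $G^{-1}$ and exchanging the pairs if necessary, we may assume it is $G_{22}$. Since $\det G$ is constant, $\deg G_{11}\le n-2$. By (21), $2i\varepsilon G_{21}+hG_{22}$ then has degree less than $n$. For the Laplace step $T$ we therefore find that

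$$GT^{-1}=h^{-1/2}\begin{pmatrix}2i\tilde pG_{11}+hG_{12}&G_{11}\\ 2i\tilde pG_{21}+hG_{22}&G_{21}\end{pmatrix}$$

has degree less than $n$. The inverse of a Laplace step is a Laplace step, so induction on $n$ completes the proof. ∎

## 3. Application

The theorem can be used to exclude candidates as well as to construct solvable potentials. We illustrate both uses and then turn to spin one-half.

### 3.1. Klein-Gordon consideration

Consider first proportional couplings, $V_s=\lambda V_v$ with $\lambda$ real. This includes the purely electrostatic case $\lambda=0$. Let $V_v$ be rational and vanish at infinity. If $\lambda=\pm1$, assume also that its poles are simple. The pair is then admissible.

We show that *there are infinitely many solvable energies only if $V_v=-A/(r-r_0)$*.

Let $a$ be an apparent pole, with $\rho_a=-\sigma$, and let $v_{-1}$ be the residue of $v$ there. Taking the top power of $\varepsilon$ in each equation (12), we see that

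$$\psi''=\left[\frac{\sigma(\sigma+1)}{t^2}+\frac{2v_{-1}}t-1\right]\psi$$

has a solution $t^{-\sigma}e^{it}\sum_je_jt^j$ with $e_0=1$. Its coefficients obey

$$(j+1)(j-2\sigma)\,e_{j+1}=2\,[v_{-1}-i(j-\sigma)]\,e_j .$$

The left side vanishes at $j=2\sigma$. This forces $v_{-1}=i\omega$ with $\omega\in\{-\sigma,-\sigma+1,\dots,\sigma\}$. The coefficient of $t^{-2}$ in $\mu$ is therefore $\sigma(\sigma+1)-\omega^2\ge\sigma$.

For $\mu=(m+\lambda v)^2$ the same coefficient equals $-\lambda^2\omega^2\le0$. Hence $\sigma=\omega=0$, and $a$ is not a pole at all. By Steps 2 and 5, $v$ has at most one pole, and that pole is simple. This proves the assertion.

With independent couplings the situation is different. For a real pair, take real elementary solutions $\psi_\pm$ at distinct real energies $\varepsilon_\pm$, and put

$$u_\pm=\frac{\psi_\pm'}{\psi_\pm},\qquad \xi=\frac{u_--u_+}{\varepsilon_--\varepsilon_+},\qquad \tau=\psi_+\psi_-(1+i\xi).$$

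Apply the Darboux step with $\psi_+$, and then the step with $-i$ and the image of $\psi_-$. By (9), their functions $w$ are

$$w_+=u_+-i(\varepsilon_+-v),\qquad w_-=-w_+\frac{\xi+i}{\xi-i}.$$

The Riccati equations for $u_\pm$ give $\xi'=-2(\varepsilon_+-v+\xi u_+)-(\varepsilon_--\varepsilon_+)(1+\xi^2)$. It follows that $w_++w_-=\tau'/\tau+i(\varepsilon_--\varepsilon_+)$. Equation (8) then yields the real pair

$$\tilde v=v-(\arg\tau)',\qquad \tilde\mu=\mu-(\ln|\tau|)'',\qquad \tilde\psi=\frac{\psi'-u_+\psi-(\varepsilon-\varepsilon_+)\xi\psi}{\sqrt{1+\xi^2}} . \tag{22}$$

As an example, take (5) with $m>0$, $0<A=B\le1$ and $\rho\ge2$. Its bound states, which behave like $r^\rho$ at the origin and decay at infinity, lie at

$$\varepsilon_n=m\,\frac{(n+\rho)^2-A^2}{(n+\rho)^2+A^2},\qquad n=0,1,\dots \tag{23}$$

Let $\psi_+=r^\rho e^{-\kappa_0r}$ be the ground state, with $\kappa_0=2mA\rho/(\rho^2+A^2)$. Let $\psi_-=r^{1-\rho}$, which is a solution at $\varepsilon_-=-m$. Then $\tau$ is proportional to $e^{-\kappa_0r}(r-x+iy)$, where $y=(2\rho-1)/2m$ and $x=Ay/\rho$. We obtain

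$$V_v=-\frac Ar+\frac{y}{(r-x)^2+y^2},$$

$$(m+V_s)^2=\Big(m-\frac Ar\Big)^2+\frac{\rho(\rho-1)}{r^2}+\frac{(r-x)^2-y^2}{[(r-x)^2+y^2]^2}. \tag{24}$$

The first two terms of the last expression sum to at least $2m^2/3$, and the third is at least $-4m^2/9$. So both potentials are real and smooth for $r>0$.

For $|\varepsilon|<m$ and $\varepsilon\ne\varepsilon_+$, the map (22) is invertible and preserves both boundary conditions. At $\varepsilon_+$ the new equation has the positive solution $\chi=1/(\psi_+\sqrt{1+\xi^2})$, which grows at both ends. The regular solution $\chi\int_0^r\chi^{-2}dr$ then grows at infinity. The spectrum of (24) in $|\varepsilon|<m$ is therefore exactly (23) with $n=1,2,\dots$, and the wave functions follow from (6) and (22).

### 3.2. Dirac consideration

Let the vector, scalar and pseudoscalar potentials $V_v,V_s,V_p$ be rational and vanish at infinity. Consider

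$$\big[-i\sigma_3\partial_r+V_v+(m+V_s)\sigma_1+V_p\sigma_2\big]\Psi=\varepsilon\Psi . \tag{25}$$

The radial equation is included, with its spin-orbit term placed in $V_p$. Put $q_\pm=m+V_s\pm iV_p$. The substitution $\Phi=(q_-^{-1/2}\Psi_1,\,-iq_-^{1/2}\Psi_2)^{T}$ turns (25) into (7), with

$$v=V_v-\frac{iq_-'}{2q_-},\qquad h=q_+q_-,\qquad \mu=h-iv' . \tag{26}$$

This pair satisfies (3), where $-A/r$ and $-B/r$ are the tails of $V_v$ and $V_s$. It is admissible provided $(V_s^2+V_p^2)/V_v^2$ does not tend to $1$ at any multiple pole of $V_v$. The substitution preserves Liouvillian solutions.

Under this proviso, *the Dirac equation has infinitely many solvable energies if and only if the pair (26) is as in part (b) of the theorem.* All such Dirac potentials are therefore obtained as follows. Choose a pair in (b) and any rational $q_-$ with $q_-(\infty)=m$, and set

$$q_+=\frac{\mu+iv'}{q_-},\qquad V_v=v+\frac{iq_-'}{2q_-}.$$

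When the Coulomb tails are not both zero, the solvable energies obey the Sommerfeld-type formula (11), with finitely many exceptions.

## 4. Concluding Remarks

We have turned the relativistic scheme of [3] from a source of examples into a necessary and sufficient condition, and carried it over to the Dirac equation. Among admissible rational potentials, infinitely many closed-form levels occur only in the Darboux-Laplace descendants of the Coulomb and free problems. Every other potential in the class has finitely many such levels, whatever method is used to find them. The transformations themselves are known; the new point is that they exhaust the possibilities.

The theorem does not cover confining or exponential potentials, the massless case, or multiple poles at which $V_s/V_v\to\pm1$. At such poles the local exponents may depend on the energy, as for equal Kratzer potentials, and Steps 3 and 5 would need to be modified. These cases are the natural next problems.

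# REFERENCES

**[1]** Nikiforov A F and Uvarov V B 1988 *Special Functions of Mathematical Physics* (Basel: Birkhäuser)

**[2]** Lévai G 1989 *J. Phys. A: Math. Gen.* **22** 689

**[3]** Gönül B and Köksal K 2006 *A search on the Nikiforov-Uvarov formalism*, arXiv preprint

**[4]** de Castro A S 2005 *Phys. Lett. A* **338** 81

**[5]** Natanzon G A 1979 *Theor. Math. Phys.* **38** 146

**[6]** Oblomkov A A 1999 *Theor. Math. Phys.* **121** 1574

**[7]** García-Ferrero M Á, Gómez-Ullate D and Milson R 2016 *arXiv:1603.04358*

**[8]** Acosta-Humánez P B, Morales-Ruiz J J and Weil J-A 2011 *Rep. Math. Phys.* **67** 305

**[9]** Combot T 2016 *arXiv:1609.04348*

**[10]** Stachowiak T 2010 *arXiv:1002.3725*

**[11]** Stachowiak T and Przybylska M 2012 *arXiv:1201.5143*

**[12]** Nieto L M, Pecheritsin A A and Samsonov B F 2003 *Ann. Phys.* **305** 151

**[13]** Lin J, Li Y-S and Qian X-M 2007 *Phys. Lett. A* **362** 212

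**[14]** Schulze-Halberg A 2013 *Math. Phys. Anal. Geom.* **16** 179

**[15]** Shemyakova E 2013 *arXiv:1304.7063*

**[16]** Kovacic J J 1986 *J. Symb. Comput.* **2** 3

**[17]** Olver F W J 1974 *Asymptotics and Special Functions* (New York: Academic)
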